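\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\PD}{{\mathcal P}_D}
\newcommand{\CC}{{\mathcal C}}

\title{Scalar oscillatory integrals and complex near-critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Gressman's uniform estimate for scalar oscillatory integrals in smooth spaces of homogeneous type \cite{G} is a special case of an inequality valid for every $C^m$ phase. Both of his hypotheses on the phase can be discarded once the gradient is replaced by a distance to complex near-critical values, optimized over scales. For polynomial phases and smooth amplitudes the inequality also refines the stationary set estimate of Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ}, and unlike that estimate it detects decay of any order. As a corollary we obtain van der Corput lemmas for polynomials which give full multidimensional decay and need no upper bound on the coefficients.
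\end{abstract}

Let $f$ be a real phase and $\psi$ an amplitude on a space $\Omega$ with a measure $\mu$. This paper concerns bounds for
\begin{equation} \int_\Omega e^{if}\psi\,d\mu \label{osc} \end{equation}
by integrals of explicit nonnegative functions, with constants independent of $f$ and $\psi$. Stationary phase suggests that the majorant should be small wherever $f$ is far from being critical. The difficulty is to decide what ``far'' ought to mean.

Two general answers are known. Gressman \cite{G}, extending the theorem of Bruna, Nagel, and Wainger on convex phases \cite{BNW}, measures the gradient in a family of charts adapted to $f$. His estimate sees decay of any order, but one must first find charts in which $f$ is of finite type and its gradient has essentially constant length. Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ} need no charts. For semialgebraic $f$ of bounded complexity they bound $\int_{[0,1]^n}e^{if}$ by the measure of the largest ``stationary set'' $\{|f-t|\le 1\}$. For $f=\lambda\phi$, however, this bound never decays faster than $\lambda^{-1}$. Related results include the van der Corput lemmas of Carbery, Christ, and Wright \cite{CCW} and of Ruzhansky \cite{Ru}, the nonoscillatory bounds of Greenblatt \cite{Gb1,Gb2} and Green \cite{Gn}, and the one-dimensional estimate of Phong and Stein \cite{PS} in terms of the complex roots of $f'$. Our aim is an estimate which sees decay of any order and does not require charts adapted to the phase.

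We first define the substitute for the gradient. Fix $n\ge1$ and $m\ge2$. Write $B(u,r)$ for open Euclidean balls, $\B_r=B(0,r)$, $\B=\B_1$, and $\nabla^kg$ for the array of partial derivatives of order $k$. Let $g$ be a real $C^m$ function on an open set $U\subset\R^n$, and let $T_u$ be its Taylor polynomial of degree $m-1$ at $u$. A radius $r>0$ is \emph{admissible} at $u$ if $B(u,r)\subset U$ and $r^m|\nabla^mg|\le1$ on $B(u,r)$. Set
\begin{equation}
\Lambda_\rho(g;u):=\sup_{\substack{r\le\rho\\ r\text{ admissible}}}\ \min_{\substack{z\in\C^n\\|z-u|\le r}}\Big(|T_u(z)-g(u)|+r|\nabla T_u(z)|\Big). \label{lam}
\end{equation}
For a polynomial $P$ we write $\Lambda_\rho[P](u)$ for the same quantity with $P$ in place of $T_u$ and all radii allowed. This is the case $U=\R^n$, $m>\deg P$.

Our geometric setting is extracted from \cite{G}. Let $\Omega$ be a topological space with a Borel measure $\mu$, and let $E\subset\Omega$ be a Borel set. For each $x\in E$ we are given a homeomorphism $\Phi_x$ from the unit ball of dimension $n_x\in\{1,\ldots,n\}$ onto a Borel set $U_x$, with $\Phi_x(0)=x$. Both $n_x$ and $\Phi_x(u)$ are assumed Borel in $x$. Put $U_x(r)=\Phi_x(\B_r)$. We assume the following for some constants $0<c_0<1\le C_0$.
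\begin{enumerate}
\item[i.] (Smooth Overlaps) If $U_x\cap U_y\ne\emptyset$, then $n_x=n_y$, and $\Phi_x^{-1}\circ\Phi_y$ is a $C^m$ map whose derivatives of order at most $m$ are bounded by $C_0$.
\item[ii.] (Engulfing) If $U_x(c_0)\cap U_y(c_0)\ne\emptyset$, then $U_y(c_0)\subset U_x$.
\item[iii.] (Regularity of Measure) We have $\mu=\int_{\mathcal F}\mu_L\,d\mu_{\mathcal F}(L)$, where each \emph{leaf} $L\in\mathcal F$ is a separable subset of $\Omega$ with a Borel measure $\mu_L$. If $U_x$ meets $L$, then it is a relatively open subset of $L$, and $\Phi_x$ pulls $\mu_L$ back to $v_xJ_x(u)\,du$, where $v_x=\mu_L(U_x)<\infty$, $\|J_x\|_{C^m}\le C_0$, and $J_x\ge C_0^{-1}$.
\end{enumerate}
A Borel function $f$ on $\Omega$ is called $C^k$ if every $f_x:=f\circ\Phi_x$ is $C^k$. We then put $|d^k_xf|=\max_{1\le|\alpha|\le k}|\partial^\alpha f_x(0)|$, $|d_xf|=|d^1_xf|$, and $|d^0_xf|=|f(x)|$.

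In theorem 1 of \cite{G}, the set $E$ consists of the noncritical points, and the charts $U_x\subset E$ are selected from a multiparameter family by a slowly varying scale function. Such charts satisfy (i)--(iii), as we check in section \ref{compare}. The phase there is required to satisfy, uniformly in $x$ and for some $\epsilon\in(0,1)$,
\begin{align}
|d^m_xf|&\lesssim\sum_{k=1}^{m-1}\epsilon^{k-m}|d^k_xf|, \label{G1}\\
\sup_{y\in U_x}\epsilon|d_yf|&\lesssim1+\inf_{y\in U_x}\epsilon|d_yf|. \label{G2}
\end{align}
The conclusion is that the contribution of $E$ to \eqref{osc} is $O(\int_E\Psi\,d\mu)$, where
\[ \Psi(x)=(1+\epsilon|d_xf|)^{1-m}\sum_{k=0}^{m-1}\epsilon^k|d^k_x\psi|. \]
(It is phrased as the existence of an amplitude $\psi_m=O(\Psi)$ with the same integral. This is equivalent: take a constant multiple of $e^{-if}\min(\Psi,j|\psi|)$ with $j$ large.) Our main result needs neither \eqref{G1} nor \eqref{G2}.

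\begin{theorem}\label{main}
Assume (i)--(iii) and let $0<\epsilon\le1$. For an arbitrary real $C^m$ function $f$ and $x\in E$, define
\[ V_r(x):=r^{-n_x}\int_{\B_r}\frac{du}{(1+\Lambda_r(f_x;u))^{m}},\qquad W(x):=\epsilon^{1-m}\int_0^{\epsilon/2}r^{m-2}V_r(x)\,dr. \]
If $\psi$ is integrable, is $C^{m-1}$, and vanishes on $U_x\setminus E$ for every $x\in E$, then
\begin{equation}
\left|\int_Ee^{if}\psi\,d\mu\right|\lesssim\int_EW(x)\left(|\psi(x)|+\epsilon^{m-1}|d^{m-1}_x\psi|\right)d\mu(x), \label{mainineq}
\end{equation}
with a constant depending only on $n,m,c_0,C_0$. In the special case when $U_x\subset E$ for all $x\in E$ and \eqref{G1} and \eqref{G2} hold, we have $W(x)\lesssim(1+\epsilon|d_xf|)^{1-m}$, with a constant depending also on those in \eqref{G1} and \eqref{G2}.
\end{theorem}

The substance of theorem \ref{main} is the following Euclidean inequality.

\begin{theorem}\label{eucl}
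If $1\le N\le m$, $g\in C^m(\B_3)$ is real, and $\psi\in C^N_c(\B)$, then
\begin{equation}
\left|\int e^{ig}\psi\,du\right|\le C_{n,m}\|\psi\|_{C^N}\int_{\B_2}\frac{du}{(1+\Lambda_1(g;u))^N}. \label{euclineq}
\end{equation}
\end{theorem}

Roughly, $\Lambda_1(g;u)\ge\ell$ means that on some complex ball of radius $r$ about $u$, the gradient is at least $\ell/r$ wherever the phase is within $\ell$ of $g(u)$. The ball may contain critical points, and the gradient may vary on it by arbitrarily large factors. The radius is optimized separately at each point. Here are some consequences.

\begin{corollary}\label{vdc}
Let $P$ be a real polynomial of degree at most $D$ on $\R^n$. Let $\psi\in C^N_c(\B)$ have $\|\psi\|_{C^N}\le1$, and put $I=\int e^{iP}\psi$. Each hypothesis below is imposed for all $z\in\C^n$ with $|z|\le4$.
\begin{enumerate}
\item[(a)] If $|\nabla P(z)|\ge\lambda$, then $|I|\lesssim\lambda^{-N}$.
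\item[(b)] If $|\nabla P(z)|\ge\max_{1\le j\le n}\lambda_j|z_j|^{k_j-1}$, where $k_j\ge2$ and $N>\sum_j1/k_j$, then $|I|\lesssim\prod_j\lambda_j^{-1/k_j}$.
\item[(c)] If all singular values of $\nabla^2P(z)$ are at least $\lambda$, and $N>n/2$, then $|I|\lesssim\lambda^{-n/2}$.
\item[(d)] If $|P(z)|\le K|\nabla P(z)|$ with $K\ge1$, then $|I|\lesssim K^N\int_{\B_2}(1+|P|)^{-N}$.
\end{enumerate}
The implicit constants depend only on $n$, $D$, $N$, and the $k_j$.
\end{corollary}

Part (d) is a uniform estimate of Bruna--Nagel--Wainger type without convexity. We also show that for polynomials and $N\ge2$, the integral on the right of \eqref{euclineq} is always controlled by the largest stationary set. The improvement over both earlier results can be by a power. For $P=\lambda(x_1^2+x_2^2-x_3^2+x_4^4)$, stationary sets give at best $\lambda^{-1}$. The theorem of \cite{G} with Euclidean balls gives at best $\lambda^{-5/3}$, and to do better one must supply a different geometry. Theorem \ref{eucl} gives the true order $\lambda^{-7/4}$.

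As in \cite{BGZZ}, we push the amplitude forward by the phase and use o-minimality. For suitable amplitudes the resulting density is a period, and its analytic continuation is classical \cite{AGV}. We bound its valency by a version of the finiteness argument of Varchenko \cite{V} and Khovanskii \cite{K} for Abelian integrals. We then pass from valency to a Bernstein inequality, in the spirit of Roytwarf and Yomdin \cite{RY}. The notion of near-critical values, and the idea behind our two Sard-type arguments, are due to Yomdin \cite{Y}. The new step is an induction on scales which turns this qualitative information into \eqref{euclineq}.

Section \ref{initial} collects some preliminaries and proves the Bernstein inequality. Section \ref{proof} contains a covering lemma, the induction on scales, and the proofs of \eqref{euclineq} and \eqref{mainineq}. Section \ref{apps} proves the last assertion of theorem \ref{main} and the corollary, treats analytic phases, and discusses the limits of the results.

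\section{Initial steps}\label{initial}

\subsection{Basic observations}

Let $\PD$ be the space of real polynomials on $\R^n$ of degree at most $D$. For $P\in\PD$ and $x\in\R^n$ put
\[ \kappa_r(x)=\min_{z\in\C^n,\ |z-x|\le r}\big(|P(z)|+r|\nabla P(z)|\big),\qquad M_\rho[P](x)=\sup_{0<r\le\rho}\kappa_r(x). \]
We omit $[P]$ when it is understood. Inclusion of balls gives
\begin{equation} \kappa_{r'}(y)\ge\frac{r'}{r}\kappa_r(x)\quad\text{if } |x-y|+r'\le r. \label{nest} \end{equation}
Since radii smaller than an admissible one are admissible, we get in the same way
\begin{equation} \theta M_\rho\le M_{\theta\rho}\le M_\rho,\qquad\theta\Lambda_\rho\le\Lambda_{\theta\rho}\le\Lambda_\rho\qquad(0<\theta\le1). \label{mono} \end{equation}
If $\tilde P(u)=\ell^{-1}P(y+\delta u)$ with $\ell,\delta>0$, then
\begin{equation} M_1[\tilde P](u)=\ell^{-1}M_\delta[P](y+\delta u), \label{scale} \end{equation}
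and $\Lambda$ behaves likewise under translations and dilations. For $t\in\R$, the number $M_1[P-t](x)$ is at least $|P(x)-t|$, as one sees by letting $r\to0$. It is also at least $\Lambda_1[P](x)-|P(x)-t|$. Hence
\begin{equation} 3M_1[P-t](x)\ge|P(x)-t|+\Lambda_1[P](x). \label{ML} \end{equation}

Next we recall Sobolev's representation formula. Write $\varphi_r(u)=r^{-n}\varphi(u/r)$. For each $N\ge1$ there are $\varphi^\alpha\in C^\infty_c(\B)$, indexed by $\alpha=0$ and $|\alpha|=N$, such that
\begin{equation} a=a*\varphi^0_\rho+\sum_{|\alpha|=N}\int_0^\rho r^{N-1}(\partial^\alpha a)*\varphi^\alpha_r\,dr \label{sob} \end{equation}
for all $a\in C^N_c$ and $\rho>0$. Indeed, take $\varphi^0$ supported in a cube inside $\B$, with integral one and vanishing moments of orders $1,\ldots,N-1$. All moments of $\operatorname{div}(u\varphi^0)$ of order less than $N$ vanish, so it has the form $\sum_{|\alpha|=N}\partial^\alpha\varphi^\alpha$. Now use $-r\partial_r\varphi^0_r=(\operatorname{div}(u\varphi^0))_r$.

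We use the following facts from tame geometry; see \cite{BCR,vdD} for the first. ``Subanalytic'' always means globally subanalytic, and a \emph{constructible} function is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions.
\begin{enumerate}
\item[(T1)] Sets and functions defined by first-order formulas from semialgebraic data are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. In a semialgebraic family of real functions $\zeta$ of one variable, the domain of each member splits into boundedly many points and intervals on which $\zeta$ is $C^1$ and monotone. In particular $\int|\zeta'|\lesssim\sup|\zeta|$ uniformly in the family.
\item[(T2)] If a subanalytic function $F(p,x)$ is integrable in $x$ for every $p$, then $\int F(p,x)\,dx$ is constructible (\cite{CLR}; \cite[Theorem 1.3]{CM}).
\item[(T3)] Constructible functions are definable in $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. Hence the sets in a family definable in this structure have a uniformly bounded number of connected components.
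\end{enumerate}

The next lemma will replace a doubling condition.

\begin{lemma}\label{doubling}
Let $v(p,\theta)$ be a positive constructible function, where $p$ ranges over a subanalytic set and $\theta\in[1,2]$. There is a constant $C$ such that for every $p$, some interval $I\subset[1,2]$ of length $1/C$ satisfies $\sup_Iv(p,\cdot)\le C\inf_Iv(p,\cdot)$.
\end{lemma}
\begin{proof}
First let $s(p,\theta)$ be subanalytic. By the preparation theorem of Lion and Rolin \cite{LR}, its domain splits into finitely many subanalytic cells on each of which $s=a(p)|\theta-\vartheta(p)|^\alpha u(p,\theta)$. Here $\alpha$ is rational and $u$ lies between two positive constants. For fixed $p$, any interval $J$ contains an interval $I$ with $|I|\gtrsim|J|$ which lies in a single cell and has distance at least $|I|$ from $\vartheta(p)$. Then $\sup_I|s|\lesssim\inf_I|s|$.

In general $v=\sum_is_i\prod_j\log s_{ij}$ with $s_i,s_{ij}$ subanalytic. Apply the first paragraph to each $s_{ij}$ in turn. This gives an interval $J$ with $|J|\gtrsim1$ and a point $\theta_0\in J$ such that all the ratios $s_{ij}(p,\theta)/s_{ij}(p,\theta_0)$ lie in a fixed interval $[C_1^{-1},C_1]$ for $\theta\in J$. The function $\operatorname{Log}$, equal to $\log$ on this interval and to zero elsewhere, is subanalytic. On $J$ the function $v(p,\cdot)$ equals
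\[ \sum_is_i(p,\theta)\prod_j\left(t_{ij}+\operatorname{Log}\frac{s_{ij}(p,\theta)}{s_{ij}(p,\theta_0)}\right) \]
with $t_{ij}=\log s_{ij}(p,\theta_0)$. This expression is subanalytic when $\theta_0$ and the $t_{ij}$ are regarded as independent parameters, so the first paragraph applies once more.
\end{proof}

\subsection{An aside on periods}

\begin{lemma}\label{period}
There is $\eta\in(0,1/4)$, depending only on $n$ and $D$, with the following property. Let $F\in\PD$ satisfy $|F(z)|+|\nabla F(z)|\ge1$ for complex $|z|\le4$, and let $N\ge1$. Then one can choose $\rho\in[2,3]$ so that, with
\[ b(x)=(\rho^2-|x|^2)_+^{N+3/2}, \]
the image of the measure $qb\,dx$ under $F$ has a smooth density $A$ on $(-\eta,\eta)$ for every complex polynomial $q$. If $\deg q\le k$, then
\begin{equation} \sup_{|\tau|\le\eta/2}|A^{(N)}(\tau)|\le C_{n,D,N,k}\inf_{\deg\pi<N}\int_{-\eta/2}^{\eta/2}|A-\pi|\,d\tau, \label{bern} \end{equation}
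where $\pi$ ranges over complex polynomials in one variable.
\end{lemma}
\begin{proof}
Regard $F$ as a function of $\zeta=(z,\zeta_{n+1})\in\C^{n+1}$. We use the bilinear product $\zeta\cdot\xi=\sum\zeta_j\xi_j$ and let $Q_\rho=\{\zeta\cdot\zeta=\rho^2\}$. The restriction of $dF$ to $T_\zeta Q_\rho$ has norm $\min_{\beta\in\C}|\nabla F(\zeta)-\beta\zeta|$.

\emph{Step 1: choice of $\rho$.} We claim that if $\eta$ is small, then for some $\rho\in[2,3]$ this norm exceeds $\eta$ on
\[ O=\{\zeta\in Q_\rho:|\zeta|<4,\ |F(\zeta)|<\eta\}. \]
Otherwise, for every $t\in[4,9]$ there are $\zeta(t)$ and $\beta(t)$ with
\[ \zeta\cdot\zeta=t,\quad|\zeta|<4,\quad|F(\zeta)|<\eta,\quad|\nabla F(\zeta)-\beta\zeta|\le\eta. \]
By (T1) they may be chosen semialgebraic in $(F,\eta,t)$. Since $|\nabla F(\zeta)|\ge3/4$, we have $|\beta|\ge1/8$. Since $\zeta\cdot\zeta'=1/2$, it follows that
\[ \tfrac1{16}\le|\beta\,\zeta\cdot\zeta'|\le|(F\circ\zeta)'|+\eta|\zeta'| \]
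for all but finitely many $t$. By (T1), the integral of the right side over $[4,9]$ is at most $C_{n,D}\,\eta$. For small $\eta$ this is a contradiction. Fix such $\eta$ and $\rho$.

\emph{Step 2: analytic continuation.} Wherever $dF|_{T_\zeta Q_\rho}\neq0$, let $X(\zeta)$ be the shortest vector in $T_\zeta Q_\rho$ with $dF(X)=1$. This field is smooth, is semialgebraic in $(F,\rho,\zeta)$, and is real at real points. On $O$ we have $|X|<1/\eta$.

Let $\Sigma=Q_\rho\cap\R^{n+1}$ be the real sphere, and let $\Sigma_0=\Sigma\cap\{F=0\}$, a compact manifold without boundary. For complex $|\tau|<\eta$, follow the field $\tau X$ from $\Sigma_0$ for unit time. At time $t$ we have $F=t\tau$ and $|\zeta|\le3+|\tau|/\eta$, so the trajectories stay in a compact subset of $O$. We obtain a smooth map
\[ \Gamma:\{|\tau|<\eta\}\times\Sigma_0\to O,\qquad F\circ\Gamma(\tau,\cdot)=\tau. \]
Its restriction to real $\tau$ is a diffeomorphism onto $\Sigma\cap\{|F|<\eta\}$. In particular, if $\Sigma_0$ is empty then $A=0$ and there is nothing to prove.

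Consider the holomorphic form $\omega=\frac12q(z)\zeta_{n+1}^{2N+3}\,dz_1\wedge\cdots\wedge dz_n$ on $Q_\rho$. Orient $\Sigma$ so that the projection of its upper half to $\R^n$ preserves orientation. Since $2N+3$ is odd, both halves contribute equally, and $\int_\Sigma h(F)\,\omega=\int_{\R^n}h(F)\,qb\,dx$ for bounded Borel $h$. On $O$ we have $\omega=dF\wedge\iota_X\omega$, because $dF\wedge\omega=0$. With the appropriate orientation of $\Sigma_0$, the density is therefore
\[ A(\tau)=\int_{\Sigma_0}\Gamma(\tau,\cdot)^*\iota_X\omega. \]
This formula makes sense for complex $|\tau|<\eta$. The form $\Gamma^*\omega=d\tau\wedge\Gamma^*\iota_X\omega$ is closed, so its integral over the fibers $\Sigma_0$, namely $A(\tau)\,d\tau$, is closed. Thus $A$ is holomorphic in the disc $|\tau|<\eta$.

\emph{Step 3: valency.} We claim that there is $p=p(n,D,N,k)$ such that, whenever $\deg\pi<N$, the function $A-\pi$ either vanishes identically or has at most $p$ distinct zeros in the disc.

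Let $s=(F,\rho,\tau)$ range over all of $\PD\times[2,3]\times\C$, and put
\[ Y_s=\{\zeta\in Q_\rho:F(\zeta)=\tau,\ dF|_{T_\zeta Q_\rho}\ne0\}. \]
These sets form a semialgebraic family of Nash (smooth semialgebraic) submanifolds of $\R^{2n+2}$. The restriction of $\iota_X\omega$ to $Y_s$ is the Gelfand--Leray form $\omega/dF$. It is holomorphic of top degree and hence closed.

By the theorem of Coste and Shiota \cite{CS}, such a family is piecewise Nash trivial. That is, the parameter space is a finite disjoint union of Nash manifolds $S_i$, and for each $i$ there are a Nash manifold $Y^i$ and a Nash diffeomorphism $(s,y)\mapsto(s,\Theta_s(y))$ from $S_i\times Y^i$ onto $\{(s,\zeta):s\in S_i,\ \zeta\in Y_s\}$. The group $H_{n-1}(Y^i;\Z)$ is finitely generated. Choose generating cycles $\delta_{ij}$ made of smooth semialgebraic simplices, for example affine simplices in a tubular neighborhood followed by the Nash retraction onto $Y^i$ \cite[Chapter 8]{BCR}. By (T2), the real and imaginary parts of
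\[ I_{ij}(s,q)=\int_{\delta_{ij}}\Theta_s^*\iota_X\omega\qquad(s\in S_i,\ \deg q\le k) \]
are constructible.

Return to our fixed $F$ and $\rho$. The sets $\Delta_i=\{|\tau|<\eta:(F,\rho,\tau)\in S_i\}$ cover the disc and have boundedly many components, each path connected. On one such component $\Delta$, the maps $\Theta_s^{-1}\circ\Gamma(\tau,\cdot):\Sigma_0\to Y^i$ are all homotopic. Hence $A=\sum_jc_jI_{ij}$ on $\Delta$ for some integers $c_j$. We need no bound on these integers, because the sets
\[ \Big\{\tau\in\Delta_i:\sum_jc_jI_{ij}(F,\rho,\tau,q)=\pi(\tau)\Big\} \]
form a definable family with parameters $F,\rho,q,\pi$ and real $c_j$. If $A-\pi\not\equiv0$, each of its zeros in $\Delta$ is an isolated point of such a set. The claim now follows from (T3).

\emph{Step 4: conclusion.} Since $\pi$ may be changed by any constant, $g=A-\pi$ is either constant or takes each value at most $p$ times. (Multiplicities are accounted for by perturbing the value.) If $g$ is constant then $A^{(N)}=0$. Otherwise we use Cartwright's theorem \cite[Chapter 2]{H}: a $p$-valent function on the unit disc satisfies $|g(\tau)|\le C_p(1-|\tau|)^{-2p}\max_{0\le j\le p}|g^{(j)}(0)|$.

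It follows that the $p$-valent functions on $|\tau|<\eta$, normalized by $\max_{j\le p}|g^{(j)}(0)|=1$, are locally uniformly bounded. Their $N$-th derivatives are thus uniformly bounded on $|\tau|\le\eta/2$. Their $L^1(-\eta/2,\eta/2)$ norms are bounded below, since otherwise Montel's theorem would give a normalized holomorphic function vanishing on an interval. This proves \eqref{bern}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Covering lemma}

Fix $N\ge1$. In this subsection and the next, implicit constants depend only on $n,D,N$. For $P\in\PD$ and an auxiliary parameter $\nu\in(0,1]$, let
\[ w_P(x)=\nu+(1+M_1[P](x))^{-N}. \]
By (T1), this is a semialgebraic function of $(P,\nu,x)$.

\begin{lemma}\label{cover}
There is $C_1=C_1(n,D,N)$ with the following property. For $P\in\PD$ and $H>0$, there are countably many nonnegative functions $\chi_i\in C_c^\infty(B(y_i,\varrho_i))$, with $\varrho_i\le1$, such that:
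\begin{enumerate}
\item[(a)] $\sum_i\chi_i\le1$, with equality at every $x\in\B$ where $M_1(x)>C_1H$;
\item[(b)] $|\nabla^j\chi_i|\lesssim\varrho_i^{-j}$ for $j\le N+1$;
\item[(c)] $P_i(z):=P(y_i+\varrho_iz)$ satisfies $|P_i|+|\nabla P_i|\ge H$ for complex $|z|\le4$;
\item[(d)] $\sum_i\varrho_i^n\int_{\B_4}w_{P_i}\lesssim\int_{\B_2}w_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T2), lemma \ref{doubling} applies to $v=\int_{B(x,\theta r/8)}w_P$, with parameters $(P,\nu,x,r)$. Hence there is $\gamma=\gamma(n,D,N)\in(0,1)$ such that for every $x\in\B$ and $r\le1$, some radius $r'$ satisfies
\begin{equation} \frac r8\le r'\le\frac{r}{4(1+2\gamma)},\qquad\int_{B(x,(1+2\gamma)r')}w_P\lesssim\int_{B(x,r')}w_P. \label{dbl} \end{equation}

Put $C_1=32/\gamma$, $H_1=C_1H$, and $G=\{x\in\B:M_1(x)>H_1\}$. For $x\in G$, let $r(x)$ be the largest $r\le1$ with $\kappa_r(x)\ge H_1$. It exists because $\kappa_r(x)$ is continuous in $r$. We claim that
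\begin{equation} M_1(y)\le4M_{r(x)}(y)\quad\text{when }|y-x|\le r(x)/2. \label{stop} \end{equation}
If $r\le4r(x)$, then $\kappa_r(y)\le4\kappa_{r/4}(y)\le4M_{r(x)}(y)$. If $4r(x)<r\le1$, then \eqref{nest} and the maximality of $r(x)$ give
\[ \kappa_r(y)\le2\kappa_{r/2}(x)<2H_1\le2\kappa_{r(x)}(x)\le4\kappa_{r(x)/2}(y). \]
This proves \eqref{stop}.

To each $x\in G$ attach a ball $B(x,r')$ satisfying \eqref{dbl} with $r=r(x)$. By the Besicovitch covering theorem, countably many of these balls $B_l=B(x_l,r_l)\subset\B_2$ cover $G$ with bounded overlap. Only finitely many radii exceed any given positive number, so we may assume $r_1\ge r_2\ge\cdots$.

We form a partition of unity in the manner of Harvey and Polking \cite{HP}. Choose $\phi_l\in C_c^\infty((1+\gamma)B_l)$ with $0\le\phi_l\le1$, $\phi_l=1$ on $B_l$, and $|\nabla^j\phi_l|\lesssim r_l^{-j}$. Set $\tilde\chi_l=\phi_l\prod_{l'<l}(1-\phi_{l'})$. These functions satisfy (a). By bounded overlap and comparison of volumes, a point lies in only boundedly many balls $2B_{l'}$ with radius in any one dyadic range. Hence $\sum_{l'\le l}|\nabla^j\phi_{l'}|\lesssim r_l^{-j}$ for $1\le j\le N+1$, and the Leibniz rule gives $|\nabla^j\tilde\chi_l|\lesssim r_l^{-j}$.

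Finally, use a partition of unity at scale $\varrho=\gamma r_l/4$ to split $\tilde\chi_l$ into boundedly many pieces, supported in balls $B(y,\varrho)$ with $y\in(1+\gamma)B_l$. These pieces are the $\chi_i$, and (a) and (b) hold. For each piece we have $\varrho\ge r(x_l)/C_1$, and the complex ball $|z-y|\le4\varrho$ lies in $|z-x_l|\le r(x_l)$. This gives (c). By \eqref{mono} and \eqref{stop}, $M_\varrho\gtrsim M_1$ on $B(y,4\varrho)\subset(1+2\gamma)B_l$. Thus \eqref{scale} and \eqref{dbl} yield
\[ \varrho^n\int_{\B_4}w_{P_i}\lesssim\int_{(1+2\gamma)B_l}w_P\lesssim\int_{B_l}w_P, \]
and (d) follows from bounded overlap.
\end{proof}

\subsection{Induction on scales}

Let $\mathcal H_N$ be the set of Borel functions $h:\R\to\C$ which vanish outside $[-1,1]$ and satisfy $|h|\le1$ and $\int t^jh(t)\,dt=0$ for $0\le j<N$.

\begin{proposition}\label{key}
For all $P\in\PD$, $a\in C_c^{N+1}(\B)$, and $h\in\mathcal H_N$,
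\[ \left|\int a(x)h(P(x))\,dx\right|\lesssim\|a\|_{C^{N+1}}\int_{\B_2}(1+M_1[P])^{-N}. \]
\end{proposition}
\begin{proof}
Fix $\nu$, and let $\CC$ be the least constant such that
\begin{equation} \left|\int a\,h(P)\right|\le\CC\|a\|_{C^{N+1}}\int_{\B_2}w_P \label{best} \end{equation}
for all such $P,a,h$. Clearly $\CC\le1/\nu$. It suffices to bound $\CC$ independently of $\nu$.

\emph{Step 1: rescaling.} Let $g\in C^{N+1}(\R^n)$ be supported in $\overline{\B_3}$, and let $0<\delta\le1/2$ and $\ell\ge1$. Split $g$ by a partition of unity into pieces supported in balls $B(y,\delta)$ whose doubles lie in $\B_4$ and have bounded overlap. Apply \eqref{best} to each piece, with the polynomial $\ell^{-1}P(y+\delta u)$. By \eqref{scale} and \eqref{mono},
\begin{equation} \left|\int g\,h(P/\ell)\right|\lesssim\CC\,(\ell/\delta)^N\max_{j\le N+1}\big(\delta^j\|\nabla^jg\|_\infty\big)\int_{\B_4}w_P. \label{resc} \end{equation}

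\emph{Step 2: a gain away from near-critical values.} We show that for every $\theta>0$ there is $H=H(\theta,n,D,N)$ such that
\begin{equation} \left|\int a\,h(P)\right|\le\theta\,\CC\|a\|_{C^{N+1}}\int_{\B_4}w_P \label{gain} \end{equation}
whenever $|P|+|\nabla P|\ge H$ for complex $|z|\le4$.

Assume $H\ge2/\eta$ and $\|a\|_{C^{N+1}}=1$. Apply lemma \ref{period} to $F=P/H$, obtaining the function $b$. Both $b$ and $a/b\in C^{N+1}_c(\B)$ have bounded $C^{N+1}$ norm. Given $\delta\le1/2$, there is a polynomial $q$ of degree at most $k=k(\delta,n,N)$ with
\[ \|q\|_{C^{N+1}(\B_3)}\lesssim1,\qquad\|q-a/b\|_{C^N(\B_3)}\le\delta^{N+1}. \]
Indeed, a bounded subset of $C^{N+1}_c(\B)$ is totally bounded in $C^N$, and each element of a finite net can be approximated in $C^{N+1}(\B_3)$ by a polynomial. The error $g=a-qb=b(a/b-q)$ satisfies $\delta^j\|\nabla^jg\|_\infty\lesssim\delta^{N+1}$ for $j\le N+1$. So \eqref{resc} with $\ell=1$ gives
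\begin{equation} \left|\int(a-qb)\,h(P)\right|\lesssim\delta\,\CC\int_{\B_4}w_P. \label{err} \end{equation}

Let $A$ be the density associated with $qb$ in lemma \ref{period}. Duality, followed by \eqref{resc} at the fixed spatial scale $1/2$ with $\ell=\eta H/2$, gives
\[ \inf_{\deg\pi<N}\int_{-\eta/2}^{\eta/2}|A-\pi|=\sup_{\tilde h\in\mathcal H_N}\left|\int qb\,\tilde h\Big(\frac{2P}{\eta H}\Big)\right|\lesssim\CC H^N\int_{\B_4}w_P. \]
The moment conditions on $h$, Taylor's theorem, and \eqref{bern} now imply
\begin{align*}
\left|\int qb\,h(P)\right|=\left|\int A(\tau)h(H\tau)\,d\tau\right|&\le2H^{-N-1}\sup_{|\tau|\le\eta/2}|A^{(N)}|\\
&\le C_{n,D,N,k}\,H^{-1}\CC\int_{\B_4}w_P.
\end{align*}
Combine this with \eqref{err}. Choosing first $\delta$ small and then $H$ large proves \eqref{gain}.

\emph{Step 3: absorption.} Let $P$ be arbitrary and $\|a\|_{C^{N+1}}=1$. Apply lemma \ref{cover} with $H=H(\theta,n,D,N)$. By (b) and (c), the estimate \eqref{gain} applies to each $\chi_ia$ after rescaling. By (d),
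\[ \sum_i\left|\int\chi_ia\,h(P)\right|\le C_2\theta\,\CC\int_{\B_2}w_P, \]
where $C_2$ depends only on $n,D,N$. By (a), wherever $(1-\sum_i\chi_i)a\neq0$ we have $w_P\ge(1+C_1H)^{-N}$. Therefore
\[ \CC\le(1+C_1H)^N+C_2\theta\,\CC. \]
Take $\theta=1/(2C_2)$. Since $\CC$ is finite, it follows that $\CC\le2(1+C_1H)^N$.
\end{proof}

\subsection{Integral estimates and conclusion}

\begin{proof}[Proof of theorem \ref{eucl}]
We begin with $P\in\PD$. Fix $h\in\mathcal H_{N+2}$ with $c_h=\int h(t)e^{-it}dt\ne0$. Then $c_he^{iP}=\int e^{it}h(P-t)\,dt$. Apply proposition \ref{key} to $P-t$ with $N+2$ in place of $N$, use \eqref{ML}, and integrate in $t$. This gives
\[ \left|\int e^{iP}a\right|\lesssim\|a\|_{C^{N+3}}\int_{\B_2}(1+\Lambda_1[P])^{-N-1}\qquad(a\in C_c^{N+3}(\B)). \]
By rescaling and \eqref{mono}, the functions in \eqref{sob} therefore satisfy, for $r\le1/2$,
\[ \left|\int e^{iP(v)}\varphi^\alpha_r(v-u)\,dv\right|\lesssim r^{-n}\int_{B(u,2r)}(1+r\Lambda_1[P])^{-N-1}. \]
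Insert \eqref{sob} with $\rho=1/2$ into $\int e^{iP}a$ and integrate over $u\in\B$. Since $\int_0^{1}r^{N-1}(1+r\Lambda)^{-N-1}dr\lesssim(1+\Lambda)^{-N}$, we obtain
\begin{equation} \left|\int e^{iP}a\right|\le C_{n,D,N}\|a\|_{C^N}\int_{\B_2}(1+\Lambda_1[P])^{-N}\qquad(a\in C^N_c(\B)). \label{poly} \end{equation}

Now let $g\in C^m(\B_3)$. For $u\in\B_2$, let $\sigma(u)>0$ be the largest admissible radius not exceeding $1$. The function $\sigma$ is $1$-Lipschitz. Whitney's construction gives points $u_k\in\overline\B$, radii $\sigma_k=\sigma(u_k)$, and a partition of unity $\chi_k\in C_c^\infty(B(u_k,\sigma_k/4))$ on $\B$. Here $|\nabla^j\chi_k|\lesssim\sigma_k^{-j}$, and the balls $B(u_k,\sigma_k/2)$ have bounded overlap.

By Taylor's theorem, $|\nabla^j(g-T_{u_k})|\lesssim\sigma_k^{-j}$ on $B(u_k,\sigma_k)$ for $j\le m$. Apply \eqref{poly}, rescaled, to the phase $T_{u_k}$ and the amplitude $e^{i(g-T_{u_k})}\chi_k\psi$:
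\[ \left|\int e^{ig}\chi_k\psi\right|\lesssim\|\psi\|_{C^N}\int_{B(u_k,\sigma_k/2)}(1+\Lambda_{\sigma_k/4}[T_{u_k}](v))^{-N}dv. \]
For $v$ in this ball, the same derivative bounds show that $T_v-T_{u_k}$ and $\sigma_k\nabla(T_v-T_{u_k})$ are $O(1)$ on the complex ball $|z-v|\le\sigma_k$. Also $\sigma(v)\le3\sigma_k/2$. Hence by \eqref{mono},
\[ \Lambda_1(g;v)\le6\Lambda_{\sigma_k/4}(g;v)\lesssim1+\Lambda_{\sigma_k/4}[T_{u_k}](v). \]
Summing over $k$ proves \eqref{euclineq}.
\end{proof}

\begin{proof}[Proof of \eqref{mainineq}]
We first check measurability. The supremum in \eqref{lam} is unchanged if we allow only radii $r<\rho$ for which $\overline{B(u,r)}\subset U$ and $r^m|\nabla^mg|<1$ on the closed ball. Thus $\Lambda_\rho(g;u)$ is lower semicontinuous in $(g,u,\rho)$, where $C^m(U)$ has its usual Fr\'echet topology. The Borel sets of that space are generated by point evaluations, so $x\mapsto f_x$ is Borel. Hence $W$ is Borel, and likewise $|d_x^{m-1}\psi|$. By (iii), it suffices to prove \eqref{mainineq} for $\mu_L$, where $L$ is a leaf on which $\psi$ is integrable.

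Let $K\ge1$ bound the norms of the differentials of all transition maps. Call $x,y\in E\cap L$ \emph{neighbors} if $U_x(c_0)\cap U_y(c_0)\ne\emptyset$. In that case (i) and (ii) show that $\Phi_x^{-1}\circ\Phi_y$ and $\Phi_y^{-1}\circ\Phi_x$ are defined and $K$-Lipschitz on $\B_{c_0}$. By (ii) and (iii), we also have $v_x\approx v_y$.

Put $r_0=c_0/(12K)$ and choose a maximal disjoint family of sets $U_{x_k}(r_0)$ with $x_k\in E\cap L$. The family is countable because $L$ is separable. By maximality and the Lipschitz bound, the sets $U_{x_k}(c_0/4)$ cover $E\cap L$. Each $x_k$ has boundedly many neighbors $x_l$, because the corresponding sets $\Phi_{x_k}^{-1}(U_{x_l}(r_0))$ are disjoint subsets of $\B$ of measure $\gtrsim1$.

Take $\phi\in C_c^\infty(\B_{c_0/2})$ with $0\le\phi\le1$ and $\phi=1$ on $\B_{c_0/4}$. Let $\phi_k=\phi\circ\Phi_{x_k}^{-1}$, extended by zero, and let $\chi_k=\phi_k\prod_{l<k}(1-\phi_l)$. The functions $\chi_k\circ\Phi_{x_k}$ are uniformly bounded in $C^m$. The sum $\sum_k\chi_k\psi$ equals $\psi$ on $E\cap L$, and each term vanishes off $E$.

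Fix $k$, and write $x=x_k$ and $a=(\chi_k\psi)\circ\Phi_x$. Use \eqref{sob} with $N=m-1$ and $\rho=c_0\epsilon/(8K)$. Then
\begin{equation} \int e^{if}\chi_k\psi\,d\mu_L=\int a\,G^0_\rho\,du+\sum_{|\alpha|=m-1}\int_0^\rho r^{m-2}\int\partial^\alpha a\,G^\alpha_r\,du\,dr, \label{rep} \end{equation}
where
\[ G^\alpha_r(u)=v_x\int e^{if_x(v)}\varphi^\alpha_r(v-u)J_x(v)\,dv. \]
The derivatives of $a$ vanish almost everywhere on $\{a=0\}$. So we need only consider $u\in\B_{c_0/2}$ for which $y=\Phi_x(u)$ belongs to $E$. Such a point $y$ is a neighbor of $x$, and we evaluate $G^\alpha_r(u)$ in the chart centered at $y$. By (iii),
\[ G^\alpha_r(u)=v_y\int_{\B_{c_0}}e^{if_y(v)}\varphi^\alpha_r\big(\Phi_x^{-1}\circ\Phi_y(v)-u\big)J_y(v)\,dv. \]
This amplitude is supported in $\B_{Kr}$, and its derivatives of order $j\le m$ are $O(r^{-n_x-j})$. Theorem \ref{eucl} with $N=m$, rescaled by $Kr$, together with \eqref{mono}, gives
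\[ |G^\alpha_r(u)|\lesssim v_xV_{2Kr}(y). \]
Consequently $\int_0^\rho r^{m-2}|G^\alpha_r(u)|\,dr\lesssim v_x\epsilon^{m-1}W(y)$. By \eqref{mono} we also have $V_{2K\rho}(y)\lesssim V_r(y)$ for $\epsilon/4\le r\le\epsilon/2$, so $|G^0_\rho(u)|\lesssim v_xW(y)$.

Finally, $|a(u)|\le|\psi(y)|$, and the chain rule gives $|\partial^\alpha a(u)|\lesssim|\psi(y)|+|d_y^{m-1}\psi|$. Since $J_x\gtrsim1$, the modulus of \eqref{rep} is at most a constant times
\[ \int_{E\cap U_{x_k}(c_0/2)}W(y)\left(|\psi(y)|+\epsilon^{m-1}|d^{m-1}_y\psi|\right)d\mu_L(y). \]
These sets have bounded overlap, and summing over $k$ finishes the proof.
\end{proof}

\section{Applications and extensions}\label{apps}

\subsection{Phases with comparable gradients}\label{compare}

We first check that the charts in \cite{G} satisfy our hypotheses. There one has charts $\Phi_{j,x}:\B\to B_j(x)$, $j\in\Z^d$, for which (iii) is an axiom. The remaining axioms imply the following three properties.
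\begin{itemize}
\item If $B_j(x)$ exists, then so does $B_{j-1}(x)\subset B_j(x)$.
\item Transition maps between balls of scales $j,j'$ are bounded in $C^m$ in terms of $|j-j'|$.
\item If $j'\le j-1$ and $B_{j'}(y)$ meets $B_{j-1}(x)$, then $B_{j'}(y)\subset B_j(x)$.
\end{itemize}
One takes $\Phi_x=\Phi_{R(x),x}$, where $|R(x)-R(y)|$ is less than a fixed integer $s$ whenever $U_x$ meets $U_y$. Then (i) is immediate. The map $\Phi_x^{-1}\circ\Phi_{R(x)-s,x}$ is a diffeomorphism of $\B$ onto its image which fixes $0$ and whose inverse has bounded differential. Its image therefore contains a fixed ball $\B_{c_0}$. So $U_x(c_0)\subset B_{R(x)-s}(x)$, and (ii) follows from the third property with $j=R(x)$ and $j'=R(y)-s$. The inclusion $U_x\subset E$ is implicit in \eqref{G2}, which refers to the chart at every $y\in U_x$.

We now prove the last assertion of theorem \ref{main}. Put $G=|d_xf|$. Since $W\lesssim1$ always, we may assume that $\epsilon G$ is large. Then \eqref{G2} and (i) give $|\nabla f_x|\approx G$ on $\B$. Let $a_k=\epsilon^k\sup_{\B_{3/4}}|\nabla^kf_x|$. By \eqref{G1} and (i), $a_m\lesssim a_1+\cdots+a_{m-1}$. The standard interpolation inequality $a_k\le\delta a_m+C_\delta a_1$ holds for $1\le k<m$, uniformly in $\epsilon\le1$. Hence $a_k\lesssim\epsilon G$ for $1\le k\le m$ (compare \cite[Theorem 2]{G}).

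It follows that for a small constant $c$, the radius $\sigma=c\epsilon(\epsilon G)^{-1/m}$ is admissible at every $u\in\B_{1/2}$. Moreover $|\nabla T_u(z)-\nabla f_x(u)|\lesssim cG$ for complex $|z-u|\le\sigma$. Thus $\Lambda_r(f_x;u)\gtrsim\min(r,\sigma)G$, and
\[ W(x)\lesssim\epsilon^{1-m}\int_0^\infty\frac{r^{m-2}\,dr}{(1+rG)^m}+(\sigma G)^{-m}\lesssim(\epsilon G)^{1-m}. \]
This completes the proof of theorem \ref{main}, and shows that it contains theorem 1 of \cite{G}.

\subsection{Quantitative results for polynomial phases}

\begin{proof}[Proof of corollary \ref{vdc}]
By \eqref{poly}, it suffices to bound $\Lambda=\Lambda_1[P](x)$ from below for $x\in\B_2$. Taking $r=1$ gives $\Lambda\ge\lambda$ in case (a), and $\Lambda\ge|P(x)|/K$ in case (d).

In case (b), the choice $r=|x_j|/2$ gives $\Lambda\ge\lambda_j(|x_j|/2)^{k_j}$ for each $j$. It remains to rescale the variables and note that $(1+\max_j|y_j|^{k_j})^{-N}$ is integrable on $\R^n$.

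In case (c), let $Z$ be the set of critical points with $|z|<4$. They are nondegenerate, so $\#Z\le D^n$ by B\'ezout's theorem. Suppose $|z|\le3$ and $|\nabla P(z)|<\lambda$. The segment from $\nabla P(z)$ to $0$ lifts under $\nabla P$ to a path starting at $z$ of length at most $|\nabla P(z)|/\lambda<1$, and this path ends in $Z$. Hence $|\nabla P(z)|\ge\lambda\min(1,\operatorname{dist}(z,Z))$ for $|z|\le3$. The choice $r=\frac12\min(1,\operatorname{dist}(x,Z))$ gives $\Lambda\ge\lambda r^2$, and (c) follows by integration.
\end{proof}

The phases $\sum_j\pm\lambda_jx_j^{k_j}$ show that (b) and (c) are sharp. Part (b) also gives the bound $\lambda^{-7/4}$ for the example in the introduction. In that example $|\nabla P|$ can be essentially constant on a Euclidean ball $B(x,r)$ only if $r\lesssim|\nabla P(x)|/\lambda$. So with Euclidean balls, \eqref{G2} permits no gain on the set $\{|\nabla P|^2\le\lambda\}$, which has measure $\approx\lambda^{-5/3}$.

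Next we compare with stationary sets.

\begin{proposition}
For $P\in\PD$,
\[ \int_{\B_2}(1+\Lambda_1[P])^{-2}\le C_{n,D}\sup_{t\in\R}\big|\{x\in\B_2:|P(x)-t|\le1\}\big|. \]
\end{proposition}
\begin{proof}
For $\ell\ge1$, let $Z=\{\operatorname{Re}P(z):|z|\le3,\ |\nabla P(z)|\le\ell\}$. This set has boundedly many components. For $t\in Z$ choose a corresponding point $z(t)$, semialgebraically in $(P,\ell,t)$. Differentiating $\operatorname{Re}P(z(t))=t$ gives $1\le\ell|z'(t)|$, so $|Z|\lesssim\ell$ by (T1).

If $x\in\B_2$ and $\Lambda_1[P](x)\le\ell$, then the choice $r=1$ shows that $\operatorname{dist}(P(x),Z)\le\ell$. Hence $\{x\in\B_2:\Lambda_1[P](x)\le\ell\}$ is covered by $O(\ell)$ stationary sets. Now multiply by $\ell^{-2}$ and sum over dyadic $\ell$.
\end{proof}

The refinement can matter even when the decay is slower than $\lambda^{-1}$. Let $P=\lambda x_1\cdots x_n$ with $n\ge2$, and suppose $|x_1|\le\cdots\le|x_n|$. The radius $|x_2|/2$ gives $\Lambda_1[P]\gtrsim\lambda x_2^2|x_3\cdots x_n|$. Then \eqref{poly} yields the true order $\lambda^{-1}(\log\lambda)^{n-2}$, whereas the set $\{|P|\le1\}$ has measure $\approx\lambda^{-1}(\log\lambda)^{n-1}$.

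\subsection{Analytic phases}

Theorem \ref{eucl} also applies to analytic phases with no loss of a power of $\lambda$. The following estimate is a real analogue of an inequality of Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite{CKM}, which bounds the minimal exponent of $\phi$ below by the log canonical threshold of the ideal $(\phi)+(\nabla\phi)^2$.

\begin{proposition}
Let $\phi$ be real analytic near the origin, with $\phi(0)=0$. For sufficiently small $\delta>0$, every $\psi\in C^\infty_c(\B_\delta)$, and every $N\ge1$,
\[ \left|\int e^{i\lambda\phi}\psi\right|\le C_{\phi,\delta,\psi,N}\int_{\B_{2\delta}}\frac{dx}{(1+\lambda|\phi|+\lambda|\nabla\phi|^2)^N}\qquad(\lambda\ge1). \]
\end{proposition}
\begin{proof}
After a dilation we may assume that $\delta=1$ and that $\phi$ is holomorphic near $\{|z|\le3\}$. We may also assume that {\L}ojasiewicz's inequality $|\nabla\phi|\gtrsim|\phi|^\vartheta$ holds there, for some $\vartheta\in[1/2,1)$. Take $m\ge\max(2N,2/(1-\vartheta))$.

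The radius $\sigma=c\lambda^{-1/m}$ is admissible for $\lambda\phi$ on $\B_2$. For $r\le\sigma$, replacing the Taylor polynomial in \eqref{lam} by $\lambda\phi$ changes the minimum by $O(1)$. With $r=\sigma$, at each $z$ either $|\phi(z)-\phi(x)|\ge|\phi(x)|/2$ or $|\nabla\phi(z)|\gtrsim|\phi(x)|^\vartheta$. With $r=\min(\sigma,c|\nabla\phi(x)|)$, we have $|\nabla\phi(z)|\ge|\nabla\phi(x)|/2$. These two choices give
\[ 1+\Lambda_1(\lambda\phi;x)\gtrsim1+\lambda\min\big(|\phi(x)|+|\nabla\phi(x)|^2,\ \sigma^{1/(1-\vartheta)}\big), \]
and $\lambda\sigma^{1/(1-\vartheta)}\gtrsim\lambda^{1/2}$. Apply theorem \ref{eucl} with exponent $2N$. The extra term $O(\lambda^{-N})$ is dominated by the stated integral.
\end{proof}

\subsection{Limits of the results}

Complex points are necessary in \eqref{lam}. Let $P(x)=\ell x+\lambda x^3$ with $\ell\ge1$ fixed and $\lambda\to\infty$. If $\psi(0)\neq0$, the integral is asymptotic to $c\lambda^{-1/3}$, with $c\ne0$ independent of $\ell$. If only real $z$ were allowed, we would have $\Lambda_1\gtrsim\ell+\lambda|x|^3$. The right side of \eqref{euclineq} would then be $O(\ell^{1/3-N}\lambda^{-1/3})$, which is too small for large $\ell$.

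Some compatibility between the charts is also necessary. Let $f=\lambda x_1x_2$ on $E=\R^2\setminus\{0\}$. Put $\Phi_x(u)=x+(u_1,x_2u_2/2)$ when $|x_2|\ge|x_1|$, and define $\Phi_x$ symmetrically otherwise. Then (iii) holds, and $W(x)\lesssim(1+\lambda|x|)^{-3}$ for $m=4$ and $\epsilon=1$. Thus $\int W\lesssim\lambda^{-2}$, although the oscillatory integral has order $\lambda^{-1}$ when $\psi(0)\ne0$.

Finally, we do not claim that \eqref{euclineq} is sharp for every phase, and our constants are not explicit. The theorem of \cite{BGZZ} also covers sharp cutoffs and nonsmooth semialgebraic phases, which lie outside our setting.

\end{document}
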